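\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Interference in random quantum algorithms reaches its limiting
distribution after order $n\log n$ gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud and Braun found numerically that the distribution of interference in
random circuits of CNOT and one--qubit gates approaches that of the circular
unitary ensemble (CUE). They asked whether a number of gates polynomial in the
number $n$ of qubits is enough. We prove that order $n\log n$ gates are
necessary and sufficient in their measure of distance, and that the limiting
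distribution is Gaussian. This is faster than the convergence of the moments:
the second moment of the standardized interference needs at least order $n^2$
gates. It is also faster than for Haar random two--qubit gates, for which we
show that the distribution itself needs order $n^2$ gates. The reason is that
CNOT gates at typical positions force every Pauli operator to spread. As a
by-product, for all but a small fraction of the choices of gate positions,
$O(n\log n)$ gates reproduce the CUE moments of any fixed order with an error
exponentially small in $n$.
\end{abstract}
\maketitle

\section{Introduction}
A quantum algorithm can split a computational basis state into many branches
and recombine them coherently. Braun and Georgeot quantified this ability by a
measure of interference \cite{Braun06}. For unitary maps, the same quantity
reappeared, up to normalization, as the coherence generating power
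\cite{Zanardi17}.

Arnaud and Braun \cite{Arnaud07} computed the mean and variance of the
interference over the circular unitary ensemble (CUE) in dimension $N=2^n$.
The distribution is centered near $N-2$ and has a width of only $2/N$. They
also introduced the unitary circuit ensemble (UCE) of randomly placed CNOT and
one--qubit gates, and observed for a few qubits that its interference
distribution converges to that of CUE. They left open whether the number of
gates needed grows polynomially with $n$. Their later simulations suggested a
scaling like $n\log n$ for simpler statistics, those of a single column of the
matrix \cite{Arnaud08}.

Much has since been proved about the moments of random circuits, that is,
about unitary designs. For moments of fixed order the spectral gap per gate is
of order $1/n$ \cite{Harrow09,Brown10,Brandao16}. For Haar random two--qubit
gates this is now known uniformly in the order \cite{Baer26}, and Li showed
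that $\Theta(n(t+\log(n/\epsilon)))$ such gates give a $t$--design of relative
error $\epsilon$ for $t\le4^n$ \cite{Li26}. Specially constructed circuits can
be shallower or more accurate \cite{Schuster25,Parella26,Du26,LiHan26}.
Convergence of a whole distribution in total variation has been obtained for
single output probabilities \cite{Hung26,Sen26}.

These results do not determine how fast the interference distribution
converges. Its width is exponentially small, so it is sensitive to
exponentially small errors in the moments. At that precision the above bounds
for unstructured circuits require order $n^2$ gates, and we will see that the
moments of UCE really are that slow. Does the distribution have to wait for
its moments? What is its limiting shape? Does the choice of the entangling
gate matter?

We show that UCE reaches the CUE distribution, which is asymptotically
Gaussian, after $\Theta(n\log n)$ gates (Theorem~\ref{th.main}). Circuits of
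Haar random two--qubit gates need $\Theta(n^2)$ (Theorem~\ref{th.U4}). The
main step is an estimate for the moments of UCE when the positions of the
gates are held fixed (Theorem~\ref{th.layout}).

\section{Interference distribution in ensembles close to CUE}\label{sec.CUE}
The interference of an $N\times N$ unitary matrix is
\begin{equation}
\cI(U)=N-S(U)\,,\qquad S(U)=\sum_{x,y}|U_{xy}|^4\ge1\,.
\end{equation}
Over CUE, the mean and standard deviation of $S$ are \cite{Arnaud07}
\begin{equation}
\mu=\frac{2N}{N+1}<2\,,\qquad
\sigma=\frac{2}{N+1}\sqrt{\frac{N-1}{N+3}}<\frac2N\,.
\end{equation}
We work with the standardized variable $W=(S-\mu)/\sigma$. As in
\cite{Arnaud07}, an interference distribution $P$ is compared with that of CUE
through the squared Hellinger distance
\begin{equation}
F_I=\int\left(\sqrt{dP}-\sqrt{dP_{\rm CUE}}\right)^2\in[0,2]\,,
\end{equation}
which is the same for $\cI$ and for $W$. It satisfies $F_I\le2\dtv$, where
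$\dtv$ is the total variation distance. It tends to 2 if some event has
probability tending to one under $P$ and to zero under $P_{\rm CUE}$.

Operators on $(\mathbb{C}^N)^{\otimes t}$ form a Hilbert space with
$\langle a,b\rangle=\tr\,a^\dagger b$, on which $U$ acts unitarily by
$\rho_t(U)a=U^{\otimes t}aU^{\dagger\otimes t}$. By Schur--Weyl duality, the
CUE average $\Pi_t$ of $\rho_t(U)$ is the orthogonal projector onto the span
of the $t!$ operators $V_\tau$ that permute the $t$ copies. We measure the
accuracy of the moments of an ensemble by the operator norm
\begin{equation}
\eta_t=\|\E\,\rho_t(U)-\Pi_t\|\,.
\end{equation}
Restricting to operators $a\otimes1$ shows that $\eta_t\le\eta_{t+1}$.

Moments of one fixed order, together with a local symmetry, turn out to fix
the whole distribution of $W$. Let $\cN$ denote a standard normal variable.

\begin{proposition}\label{prop}
Suppose that $\eta_8\le N^{-9}$. Suppose also that there is a set $J$ of
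$k\ge1$ qubits such that the distribution of $U$ is unchanged when any fixed
one--qubit gate on a qubit in $J$ is applied after $U$. Then
\begin{equation}\label{clt}
\dtv(W,\cN)\le\frac{4}{\sqrt k}+O(N^{-1/4})\,,
\end{equation}
with an absolute implied constant. For CUE this holds with $k=n$.
\end{proposition}

Hung \cite{Hung26} used local invariance to pass from moments to total
variation for output probabilities, with a design order that grows with the
accuracy. We instead use Stein's method with infinitesimal symmetries, in the
manner of Meckes \cite{Meckes09}.

{\em Proof.} We first write $W$ as a matrix element. Let
$D=\sum_x|xx\rangle\langle xx|$, so that $S=\langle D,\rho_2(U)D\rangle$, and
let $V$ be the swap of the two copies. Then $\Pi_2D=(1+V)/(N+1)$, which has
squared norm $\mu$. For $v=D-\Pi_2D$ we get
$S-\mu=\langle v,\rho_2(U)v\rangle$ and $\|v\|^2=N-\mu$. The unit vectors
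$\hat v=v/\|v\|$ and $\hat D=D/\sqrt N$ are related by
\begin{equation}\label{vD}
\hat v=\gamma\hat D-v_0\,,\qquad\gamma=1+O(N^{-1})\,,\qquad
\|v_0\|=O(N^{-1/2})\,,
\end{equation}
where $v_0$ is invariant under all $\rho_2(U)$.

Let $\cV$ be the real space of Hermitian operators $a$ with $Va=aV=a$ and
vanishing partial traces. It contains $v$ and is invariant under $\rho_2(U)$.
For $a\in\cV$ define the real random variable
\begin{equation}
W_a=\lambda\langle a,\rho_2(U)\hat v\rangle\,,\qquad
\lambda=\frac{\|v\|^2}{\sigma}=\frac N2\sqrt{(N-1)(N+3)}\,.
\end{equation}
Thus $W=W_{\hat v}$. We claim that for unit vectors $a,b\in\cV$,
\begin{equation}\label{wick}
\E\,W_a^2=1+O(N^{-1/2})\,,\qquad
\E\,W_a^2W_b^2=1+2\langle a,b\rangle^2+O(N^{-1/2})\,.
\end{equation}
Take $r\in\{2,4\}$ unit vectors $a_i\in\cV$. Replacing the ensemble by CUE
changes $\E\prod_iW_{a_i}$ by at most $\lambda^r\eta_8\le1/N$. The Gram matrix
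$g_{\tau\tau'}=N^{-2r}\langle V_\tau,V_{\tau'}\rangle$ of the permutations of
$2r$ copies is $\delta_{\tau\tau'}+O(1/N)$, and the CUE average is
\begin{equation}\label{wg}
\left(\frac{\lambda}{N^2}\right)^r\sum_{\tau,\tau'}(g^{-1})_{\tau\tau'}
\langle a_1\otimes\cdots\otimes a_r,V_\tau\rangle
\langle V_{\tau'},\hat v^{\otimes r}\rangle\,.
\end{equation}
Each bracket is a complete contraction of $r$ tensors with two upper and two
lower indices. It vanishes if two indices of the same tensor are contracted,
by the definition of $\cV$. Any contraction without such a self-contraction is
bounded by the product of the norms, as one sees by merging the tensors one at
a time and using the Cauchy--Schwarz inequality.

Up to $O(N^{-1/2})$ we may therefore keep only the terms $\tau=\tau'$ without
self-contraction, and replace $\hat v$ by $\hat D$ in them. The second bracket
becomes $N^{s-r/2}$, where $s$ is the number of connected components of the
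contraction. This is 1 if the tensors are joined in pairs, and $1/N$
otherwise. A pair $\{i,j\}$ can be joined in four ways, each of which
contributes $\langle a_i,a_j\rangle$ to the first bracket. The factor
$4^{r/2}$ cancels $(\lambda/N^2)^r=2^{-r}+O(1/N)$. What remains is the sum
over pairings of $\prod\langle a_i,a_j\rangle$, which proves (\ref{wick}).

Next we use the symmetry. For $j\in J$ and a Pauli matrix $P\in\{X,Y,Z\}$, let
$G_{jP}$ be the derivative of $\rho_2(e^{-i\vartheta P_j/2})$ at
$\vartheta=0$. It is antisymmetric on $\cV$, so the derivative of $W_a$ under
$U\to e^{-i\vartheta P_j/2}U$ is $-W_{G_{jP}a}$. For a continuously
differentiable function $f$, the average of $f(W)W_{G_{jP}\hat v}$ does not
change under this rotation. Differentiating and summing over $j$ and $P$ gives
\begin{equation}
\E[f'(W)\Gamma]=\E[f(W)W_{\Delta\hat v}]\,,\qquad
\Gamma=\sum_{j,P}W_{G_{jP}\hat v}^2\,,\qquad\Delta=-\sum_{j,P}G_{jP}^2\,.
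\end{equation}
With $v_1=(\Delta/2k-1)\hat v$, this reads
\begin{equation}\label{stein}
\E[f'(W)-Wf(W)]=\E\left[f'(W)\left(1-\frac{\Gamma}{2k}\right)\right]
+\E[f(W)W_{v_1}]\,.
\end{equation}

To bound the right hand side, note that $\hat D$ is the tensor product over
the qubits of the unit vectors $(1\otimes1+Z\otimes Z)/\sqrt8$. The generator
$G_{jZ}$ annihilates the $j$th factor. Up to sign, $G_{jX}$ and $G_{jY}$ map
it to $(Y\otimes Z+Z\otimes Y)/\sqrt8$ and $(X\otimes Z+Z\otimes X)/\sqrt8$.
Hence the $2k$ nonzero vectors $G_{jP}\hat v/\gamma$ are orthonormal, and
(\ref{wick}) yields
\begin{equation}\label{Gam}
\E\left(1-\frac{\Gamma}{2k}\right)^2=\frac1k+O(N^{-1/2})\,.
\end{equation}
Each factor of $\hat D$ is the sum of a rotation invariant vector and the
spin--2 vector $(2Z\otimes Z-X\otimes X-Y\otimes Y)/(3\sqrt8)$, whose squared
norm is $1/3$. The operator $-\sum_PG_{jP}^2$ has eigenvalue 6 on spin 2. In
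the state $\hat D$, the observable $\Delta/6$ is therefore binomial with
parameters $k$ and $1/3$, so $\Delta$ has mean $2k$ and variance $8k$. By
(\ref{vD}) and (\ref{wick}),
\begin{equation}\label{v1}
(\E\,W_{v_1}^2)^{1/2}\le\sqrt{2/k}+O(N^{-1/2})\,.
\end{equation}

Finally, for every continuous $\chi:\mathbb{R}\to[0,1]$, Stein's equation
$f'(x)-xf(x)=\chi(x)-\E\chi(\cN)$ has a continuously differentiable solution
with $|f|\le\sqrt{\pi/2}$ and $|f'|\le2$ \cite{Nourdin12}. Such test functions
determine $\dtv$. Inserting (\ref{Gam}) and (\ref{v1}) into (\ref{stein})
gives (\ref{clt}), since $2+\sqrt\pi<4$. \done

\section{The unitary circuit ensemble}\label{sec.UCE}
Fix $0<p<1$ and put $q=1-p$. A circuit from UCE \cite{Arnaud07} consists of
$n_g$ independent gates, each drawn as follows:
\begin{itemize}
\item With probability $p$, it is a Haar random element of $U(2)$ on a
uniformly chosen qubit, which we call its target.
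\item With probability $q$, it is a CNOT whose control and target form a
uniformly chosen ordered pair of distinct qubits.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{th.main}
For UCE with fixed $0<p<1$:

(a) There is a constant $C=C(p)$ such that $F_I\le C/\sqrt n$ for all
sufficiently large $n$ and all $n_g\ge Cn\ln n$.

(b) If $n_g/n-\ln n\to-\infty$ as $n\to\infty$, then $F_I\to2$.

(c) For every $n_g$, $\E\,W^2\ge N^2(1-2/n)^{n_g}$.
\end{theorem}

By (a) and (b), the number of gates needed to reach any given value
$0<F_I<2$ is $\Theta(n\log n)$. By (c), $\E\,W^2$ diverges exponentially as
long as $n_g\le cn^2$ with $c<\ln2$, whereas its CUE value is 1. So (a) cannot
be obtained by matching the moments of $W$ over the whole ensemble.

We get around this by separating the two sources of randomness. The {\em
layout} of a circuit is the list of the types and positions of its gates.
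Given the layout, only the $U(2)$ matrices are random.

\begin{theorem}\label{th.layout}
Fix $0<p<1$ and positive integers $t$ and $K$. There are constants $C$ and
$n_0$, depending on $p,t,K$, with the following property. If $n\ge n_0$,
$2^{-n}\le\epsilon\le1/2$ and $n_g\ge Cn\ln(n/\epsilon)$, then with
probability at least $1-\epsilon$ over the layout, the ensemble of circuits
with that layout has $\eta_t\le N^{-K}$.
\end{theorem}

We prove this in Secs.~\ref{sec.spread} and \ref{sec.mom}. Both theorems use
one simple count. In a random layout of $n$ gates, call an ordered pair of
qubits $(i,j)$ {\em isolated} if exactly five gates touch $i$ or $j$, namely,
in this order: one--qubit gates on $i$ and on $j$, a CNOT from $i$ to $j$, and
again one--qubit gates on $i$ and on $j$. A gate touches a given pair with
probability at most $4/n$. For large $n$, the expected number of isolated
pairs is thus at least
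\[
n(n-1)\binom n5\left(\frac pn\right)^4\frac{q}{n(n-1)}
\left(1-\frac4n\right)^{n-5}\ge2\kappa n
\]
with $\kappa=\kappa(p)>0$. Isolated pairs are disjoint, so changing one gate
changes their number by at most 4. McDiarmid's bounded differences inequality
\cite{McDiarmid89} gives
\begin{equation}\label{iso}
\Pr(\mbox{fewer than $\kappa n$ isolated pairs})\le e^{-\kappa^2n/8}\,.
\end{equation}

{\em Proof of Theorem \ref{th.main}.} (a) For a given layout, let $J$ be the
set of qubits whose last gate is a one--qubit gate. A further fixed gate on
such a qubit is absorbed by the Haar measure of that last gate, so $J$ has the
invariance required in Proposition~\ref{prop}. Applying (\ref{iso}) to the
last $n$ gates gives $|J|\ge2\kappa n$, except with exponentially small
probability. By Theorem~\ref{th.layout}, $\eta_8\le N^{-9}$ except with
probability $1/n$. For all remaining layouts $\dtv(W,\cN)=O(n^{-1/2})$.
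Averaging over the layouts gives the same bound for UCE. It also holds for
CUE, and (a) follows from the triangle inequality and $F_I\le2\dtv$.

(c) If two qubits are never a target, $U$ conserves their computational basis
values. It then consists of four unitary blocks, each of which contributes at
least 1 to $S$. Hence $S-\mu\ge2$ and $W\ge N$. The targets are independent
and uniform, so two given qubits are missed with probability $(1-2/n)^{n_g}$.

(b) The number of qubits that are never a target has mean
$n(1-1/n)^{n_g}\to\infty$. Its variance is at most its mean, because these
events are negatively correlated. Thus $W\ge N$ with probability tending to
one. For CUE this probability is at most $N^{-2}$. \done

We remark that the Gaussian decay of $F_I$ with $n_g$ that was fitted in
\cite{Arnaud07} can only be a transient. With probability $q^{n_g}$ all gates
are CNOTs and $\cI=0$. This value has probability zero in CUE, so
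$F_I\ge q^{n_g}$.

\section{Forced spreading of Pauli strings}\label{sec.spread}
A Pauli string is a tensor product of $n$ factors from $\{1,X,Y,Z\}$. Its
support is the set of qubits with a factor other than 1, and its weight is the
size of the support. A {\em Pauli path} through a layout of $m$ gates is a
sequence $P^{(0)},\ldots,P^{(m)}$ of strings of nonzero weight that obeys two
rules. If gate $s$ is a CNOT, it conjugates $P^{(s-1)}$ into $\pm P^{(s)}$. If
gate $s$ is a one--qubit gate, the two strings have the same support and agree
away from its target.

The growth of the weight along a {\em random} path underlies much of the work
on second moments \cite{Harrow09,Brown12}, and paths of low weight were
counted in \cite{Aharonov22}. Here we need a statement about {\em all} paths.
Put
\begin{equation}
\delta=q^2/660\,,
\end{equation}
and call a layout {\em spreading} if every Pauli path through it has weight
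greater than $\delta n$ at some time.

\begin{lemma}\label{lem.spread}
There is $C_1=C_1(p)$ such that, for $n\ge2$ and $0<\epsilon\le1$, a random
layout of $m\ge C_1n\ln(n/\epsilon)$ gates is spreading with probability at
least $1-\epsilon$.
\end{lemma}

The mechanism is as follows. A factor on the control of a CNOT spreads to an
empty target unless it is $Z$. A factor on the target spreads to an empty
control unless it is $X$. If a qubit plays the two roles with no one--qubit
gate in between, no factor can avoid spreading both times.

{\em Proof.} A {\em pattern} is an element $\xi\in\{0,*,X,Z\}^n$. A qubit is
occupied if its label is not 0, and the weight of $\xi$ is the number of
occupied qubits. A string {\em fits} $\xi$ if its support is the occupied set
and it has the factor $X$ or $Z$ wherever $\xi$ has that label. Each gate
assigns to a pattern a set of successors, which agree with it on all qubits
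that the gate does not touch. For a CNOT we list the labels as (control,
target).
\begin{itemize}
\item A gate that touches no occupied qubit leaves the pattern unchanged.
\item A one--qubit gate on an occupied qubit sets its label to $*$.
\item A CNOT with only the control occupied has the successor $(*,*)$, and
also $(Z,0)$ unless the control has label $X$.
\item A CNOT with only the target occupied has the successor $(*,*)$, and
also $(0,X)$ unless the target has label $Z$.
\item A CNOT with both qubits occupied has the successors $(*,*)$, $(*,0)$
and $(0,*)$.
\end{itemize}
If a string of a Pauli path fits $\xi$, the next string fits a successor of
$\xi$.

Let $\Phi(\xi)$ be the product over the qubits of a factor 1 for the label 0,
$z$ for $*$, and $\beta z$ for $X$ or $Z$, where
\[
z=\frac{q}{10}\,,\qquad\beta=\frac{4}{4+q}\,.
\]
We claim that if $\xi$ has weight $1\le w\le\delta n$, then its successors
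$\xi'$ under one random gate satisfy
\begin{equation}\label{drift}
\E\sum_{\xi'}\Phi(\xi')\le e^{-cw/n}\,\Phi(\xi)\,,\qquad c=q^2/20\,.
\end{equation}
Put $\nu=(n-w)/(n-1)\in[1/2,1]$. An occupied qubit receives a one--qubit gate
with probability $p/n$. It is the control of a CNOT with an empty partner with
probability $q\nu/n$, and the target of one with the same probability. These
events contribute to $n\,[\E\sum_{\xi'}\Phi(\xi')/\Phi(\xi)-1]$ the amounts
\begin{eqnarray*}
2q\nu(\beta+z-1)&\le&-q^2/10\qquad\qquad\qquad\ \ \mbox{for label }*\,,\\
p(1/\beta-1)+q\nu(2z/\beta-1)&\le&q/4-3q/8\le-q^2/10\quad
\mbox{for label $X$ or $Z$}\,.
\end{eqnarray*}
Here we used $1-\beta\ge q/5$ and $2z/\beta\le1/4$. A CNOT between two
occupied qubits has probability at most $q\delta w/n$, and then
$\sum_{\xi'}\Phi(\xi')/\Phi(\xi)\le(z^2+2z)/(\beta z)^2\le33/q$. The sum of
all contributions is at most $w(-q^2/10+33\delta)=-cw$, which proves
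(\ref{drift}).

Now fix a starting time, a direction in which to read the layout, and an
integer $k\ge1$. A {\em history} of length $\ell$ is a sequence of patterns
$\xi_0,\ldots,\xi_\ell$ with weights $w_0,\ldots,w_\ell\le\delta n$, in which
$\xi_0\in\{0,*\}^n$ has weight $k$ and each pattern is a successor of the
previous one under the next gate read. Put $A_\ell=n^{-1}\sum_{s<\ell}w_s$.
Since the gates are independent, (\ref{drift}) gives by induction on $\ell$
\[
\E\sum_{\rm histories}e^{cA_\ell}\,\Phi(\xi_\ell)\le\binom nkz^k\le n^k\,.
\]
Let $\Lambda=\ln(4n(m+1)^2/\epsilon)$. By Markov's inequality, the sum exceeds
$e^{\Lambda k}$ with probability at most $(ne^{-\Lambda})^k$. We add these
probabilities over $k\ge1$ and over the at most $2(m+1)^2$ choices of starting
time, direction and length. The total is at most $\epsilon$. Also
$\Phi(\xi_\ell)\ge e^{-bw_\ell}$ with $b=-\ln(\beta z)$. Hence, with
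probability at least $1-\epsilon$, every history satisfies
\begin{equation}\label{area}
cA_\ell\le\Lambda k+b\,w_\ell\,.
\end{equation}

Suppose that this holds, and that some Pauli path has weight at most
$\delta n$ throughout. Start at a time where its weight takes its minimum $k$,
and read in a direction in which at least $m/2$ gates remain. The rules for a
path are symmetric under time reversal, so in either direction we obtain a
history of length at least $m/2$ with all $w_s\ge k$. For
$\ell\ge\ell_0=\lceil2\Lambda n/c\rceil$ we have
$A_\ell\ge2\Lambda k/c\ge1$, and (\ref{area}) gives $w_\ell\ge cA_\ell/2b$.
Since $A_{\ell+1}=A_\ell+w_\ell/n$ and $w_\ell\le n$, it follows that
\[
\left(1+\frac{c}{2bn}\right)^{\ell-\ell_0}\le A_\ell\le\frac{2bn}{c}\,.
\]
Therefore $m/2\le\ell_0+O(n\ln n)=O(n\ln(nm/\epsilon))$, with constants that
depend only on $p$. This is false for $m\ge C_1n\ln(n/\epsilon)$ if $C_1$ is
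large enough. \done

\section{Moments for a typical layout}\label{sec.mom}
In this section $t$ is fixed, and constants may depend on $p$ and $t$. The
space on which $\rho_t$ acts is $h^{\otimes n}$, where $h$ is the
$4^t$--dimensional space of operators on $t$ copies of one qubit. Let
$|\tau\rangle\in h$ be the normalized operator of the permutation $\tau$. Then
$V_\tau$ is proportional to $|\tau\rangle^{\otimes n}$, and
\begin{equation}\label{overlap}
|\langle\tau|\tau'\rangle|\le1/2\qquad\mbox{for }\tau\ne\tau'\,,
\end{equation}
because $\tau^{-1}\tau'$ has at most $t-1$ cycles. For a fixed layout of $m$
gates, the average of $\rho_t(U)$ is $M=M_m\cdots M_1$. Here $M_s$ is either
the projector $Q$ obtained by averaging over $U(2)$ on one site, or the
unitary $\cC=\rho_t({\rm CNOT})$ on two sites. In both cases $\|M_s\|\le1$ and
$M_s\Pi_t=\Pi_tM_s=\Pi_t$.

As in the mean field treatment of Brown and Viola \cite{Brown10}, we regard
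the vectors $|\tau\rangle^{\otimes n}$ as ground states. The number of
excitations above such a state is
$w_\tau=\sum_i(1-|\tau\rangle\langle\tau|_i)$. Let $L_\tau$ and $B_\tau$ be
the spectral projectors for $w_\tau\le\delta n$ and for
$\delta n<w_\tau\le\delta n+2$, and put $R=1-\sum_\tau L_\tau$.
Lemma~\ref{lem.spread} will show that a vector orthogonal to the ground states
cannot stay in the range of $L_\tau$. The next lemma shows that whatever
leaves this range is damped by a factor exponentially small in $n$.

\begin{lemma}\label{lem.damp}
There is $\alpha>0$ such that the following holds for large $n$. Let $M$
belong to a random layout of $n$ gates, and let $B$ be $R$ or one of the
$B_\tau$. Then $\E\|MB\psi\|^2\le e^{-\alpha n}\|\psi\|^2$ for every fixed
vector $\psi$.
\end{lemma}

{\em Proof.} Put $T=\E\,M^\dagger M$, so that $0\le T\le1$. We have to bound
$\|T^{1/2}B\|$. We first reduce the problem to product states, by the argument
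behind the constrained de Finetti reduction
\cite{Christandl09,Duan16,Lancien17}.

Both $T$ and the Hermitian operator $B$ commute with permutations of the
sites. So does the projector onto the top eigenspace of $BTB$. Read as a
vector and normalized, this projector is a symmetric unit vector
$\Psi\in(h\otimes h)^{\otimes n}$ with $\|T^{1/2}B\Psi\|=\|T^{1/2}B\|$, where
the operators act on the first factors. The vector $B\Psi$ is symmetric as
well. The projector onto the symmetric subspace is
$d_n\int(|\phi\rangle\langle\phi|)^{\otimes n}d\phi$, with $\phi$ a uniformly
distributed unit vector and $d_n\le(n+1)^{16^t}$. Inserting it between
$T^{1/2}$ and $B\Psi$ gives
\begin{equation}\label{deF}
\|T^{1/2}B\|^2\le d_n^2\,\max_\omega\,
\tr(T\omega^{\otimes n})\,\tr(B^2\omega^{\otimes n})\,,
\end{equation}
where $\omega$ runs over the density matrices on $h$. The first trace is at
most 1 and the second at most $(t!)^2$. It suffices to show that one of the
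two is exponentially small, uniformly in $\omega$.

Suppose first that $\langle\tau|\omega|\tau\rangle\ge1-\delta/2$ for some
$\tau$. For $\tau'\ne\tau$, eq.~(\ref{overlap}) gives
$\langle\tau|\omega|\tau\rangle+\langle\tau'|\omega|\tau'\rangle\le3/2$. In
the state $\omega^{\otimes n}$, the observable $w_\tau$ is then binomial with
mean at most $\delta n/2$, and $w_{\tau'}$ is binomial with mean at least
$(1-\delta)n/2$. By Hoeffding's inequality, the projectors $1-L_\tau$,
$B_\tau$, $L_{\tau'}$ and $B_{\tau'}$ all have expectation at most
$e^{-\delta^2n/2}$ for large $n$. Since
$R^2\le t!\,(1-L_\tau+\sum_{\tau'\ne\tau}L_{\tau'})$, the second trace in
(\ref{deF}) is exponentially small for every choice of $B$.

Otherwise $\omega$ belongs to the compact set $\Theta$ of states with
$\langle\tau|\omega|\tau\rangle\le1-\delta/2$ for all $\tau$. The operator $M$
is the tensor product of one copy of
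$\Omega=(Q\otimes Q)\,\cC\,(Q\otimes Q)$ for each isolated pair and an
operator of norm at most 1 on the other sites. By (\ref{iso}),
\begin{equation}\label{Tprod}
\tr(T\omega^{\otimes n})\le e^{-\kappa^2n/8}+u(\omega)^{\kappa n}\,,\qquad
u(\omega)=\tr[\Omega^\dagger\Omega\,(\omega\otimes\omega)]\le1\,.
\end{equation}
By compactness, it remains to show that $u(\omega)<1$ on $\Theta$.

Assume that $u(\omega)=1$. Take a unit vector $y$ in the support of $\omega$
and put $x=y\otimes y$. Then $\|\Omega x\|=\|x\|$, so $Q\otimes Q$ fixes both
$x$ and $\cC x$. The subgroup of $U(4)$ that fixes $x$ therefore contains all
one--qubit gates and their conjugates by the CNOT, among them
$e^{i\vartheta X\otimes X}$. Conjugating further by one--qubit gates shows
that its Lie algebra contains all two--qubit Pauli generators, so the subgroup
is $U(4)$.

Consequently, for every $r\ge2$, the vector $y^{\otimes r}$ is fixed by all
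two--qubit gates, and hence by $U(2^r)$. It thus lies in the span of the
$|\tau\rangle^{\otimes r}$. These vectors become orthonormal as $r\to\infty$,
so $\sum_\tau|\langle\tau|y\rangle|^{2r}\to1$, and $y$ is proportional to some
$|\tau\rangle$. The support of $\omega$ is then a subspace contained in
finitely many lines, so it is one of these lines. This means
$\omega=|\tau\rangle\langle\tau|\notin\Theta$. \done

{\em Proof of Theorem \ref{th.layout}.} Choose an integer $r$, independent of
$n$, such that $4^{tn}e^{-r\alpha n/2}\le N^{-2K-2}$. Put
$m=\lceil C_1n\ln(2rn/\epsilon)\rceil$, and note that $m=O(n^2)$. Consider a
block of $m+n$ gates, and call it {\em good} if its first $m$ gates form a
spreading layout. By Lemma~\ref{lem.spread}, this fails with probability at
most $\epsilon/2r$.

Let $\psi$ be a unit vector with $\Pi_t\psi=0$. Define
$\psi_{\tau,0}=L_\tau\psi$ and $\psi_{\tau,s}=L_\tau M_s\psi_{\tau,s-1}$.
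Since $M_s$ acts on at most two sites, it changes $w_\tau$ by at most 2, so
that
\[
M_s\psi_{\tau,s-1}=\psi_{\tau,s}+B_\tau M_s\psi_{\tau,s-1}\,.
\]
Write $M_{>s}=M_{m+n}\cdots M_{s+1}$. Starting from
$\psi=R\psi+\sum_\tau L_\tau\psi$ and iterating, we obtain the exact identity
\begin{equation}\label{exit}
M_{>0}\psi=M_{>0}R\psi
+\sum_\tau\sum_{s=1}^mM_{>s}B_\tau M_s\psi_{\tau,s-1}
+\sum_\tau M_{>m}\psi_{\tau,m}\,.
\end{equation}

The last sum vanishes for a good block. To see this, use the orthogonal basis
$V_\tau(P_1\otimes\cdots\otimes P_t)$, where $P_1,\ldots,P_t$ are Pauli
strings on $n$ qubits. In this basis $w_\tau$ is diagonal, and equals the size
of the union of the $t$ supports. Since $V_\tau$ commutes with
$U^{\otimes t}$, a gate conjugates each string separately. A matrix element of
$M_s$ therefore vanishes unless each identity string stays the identity and
each other string makes a step of a Pauli path. Now $\psi$ is orthogonal to
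$V_\tau$, so every basis vector in its expansion contains a string of nonzero
weight. A nonzero term in $\psi_{\tau,m}$ would continue this string to a
Pauli path of weight at most $\delta n$ throughout. A good block has no such
path.

Each of the other $1+t!\,m$ terms in (\ref{exit}) has the form
$M_{>s}B\psi'$, where $0\le s\le m$, $\|\psi'\|\le1$, and $\psi'$ depends only
on the first $s$ gates. We condition on those gates and apply
Lemma~\ref{lem.damp} to the next $n$. Later gates cannot increase the norm.
The triangle inequality in mean square then gives, for large $n$,
\begin{equation}\label{block}
\E\left[{\bf 1}_{\rm good}\,\|M_{>0}\psi\|^2\right]
\le(1+t!\,m)^2e^{-\alpha n}\le e^{-\alpha n/2}\,.
\end{equation}

Let $M$ now belong to $r$ consecutive blocks. They are independent and each
preserves the kernel of $\Pi_t$, so (\ref{block}) can be iterated. We have
$M-\Pi_t=M(1-\Pi_t)$. Summing over an orthonormal basis of the kernel, which
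has at most $4^{tn}$ elements, gives
\[
\E\left[{\bf 1}_{\rm all\ good}\,\|M-\Pi_t\|^2\right]
\le4^{tn}e^{-r\alpha n/2}\le N^{-2K-2}\,.
\]
By Markov's inequality, $\|M-\Pi_t\|>N^{-K}$ has probability at most
$\epsilon/2+N^{-2}\le\epsilon$. We have used $r(m+n)=O(n\ln(n/\epsilon))$
gates, and further gates cannot increase $\|M-\Pi_t\|$. \done

The order $n\ln(n/\epsilon)$ is optimal. If qubit $j$ is never a target, then
$Z_j$ is conserved and $\eta_t=1$. Such a qubit exists with probability at
least $(1-1/n)^{n_g}$, and with probability tending to one for
$n_g\le\frac12n\ln n$.

The theorem also has a consequence beyond interference. The acceptance
probability of an algorithm that makes $t$ calls to $U$, $U^\dagger$, $U^*$ or
$U^T$ is a sum of at most $N^{4t}$ matrix elements of $\rho_t(U)$, with
coefficients of modulus at most 1. Taking $K=4t+1$, its averages over UCE and
CUE differ by at most $2\epsilon$. For fixed $t$ and $\epsilon\ge2^{-n}$, UCE
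with $O(n\log(n/\epsilon))$ gates is therefore a strong $t$--design with error
$O(\epsilon)$ in the sense of \cite{Schuster25}, without the block structure
used in \cite{Schuster25,Parella26}.

\section{Circuits of random two--qubit gates}
It is known that suitably chosen gates can give a larger spectral gap than
Haar random ones \cite{Suzuki24,Kong24}, and that excluding weakly entangling
gates helps at high moment orders \cite{LiHan26}. For the interference
distribution, the choice of gates changes the power of $n$.

\begin{theorem}\label{th.U4}
Let each of the $n_g$ gates be an independent Haar random element of $U(4)$ on
a uniformly chosen pair of qubits. There are absolute constants $c,C>0$ such
that, as $n\to\infty$, $F_I\to2$ for $n_g\le cn^2$, and $F_I=O(n^{-1/2})$ for
$n_g\ge Cn^2$.
\end{theorem}

{\em Proof.} One Haar random gate on a uniformly chosen edge of a chain has
$\eta_8\le1-c'/n$ with an absolute constant $c'>0$ \cite{Brandao16}. Averaging
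over the orderings of the qubits gives the same bound for a uniformly chosen
pair. For $n_g\ge Cn^2$ we thus have $\eta_8\le N^{-10}$, and every qubit is
touched except with probability at most $N^{-11}$. Conditioning on this event
changes $\eta_8$ by at most $2N^{-11}$. Proposition~\ref{prop} then applies
with $k=n$, which proves the upper bound.

For the lower bound we follow an idea of Fefferman, Ghosh and Zhan
\cite{Fefferman24}: a polynomial in a few Haar random gates is rarely much
smaller than its value at a special choice of these gates. Let $\ell$ be the
number of gates that touch qubit 1 or 2, and fix the layout and all other
gates. In the Hurwitz parametrization \cite{Pozniak98}, a Haar random element
of $U(4)$ is described by 16 angles with a bounded joint density. Its entries
are trigonometric polynomials of degree at most 1 in each angle, and it is the
identity when all angles vanish. Thus $S-\mu$ has degree at most 4 in each of
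$16\ell$ angles. When all of them vanish, $U$ acts trivially on two qubits and
$S-\mu\ge2$.

A trigonometric polynomial $f$ of degree at most 4 has
$|f(\vartheta)|={\rm const}\cdot\prod_j|e^{i\vartheta}-\zeta_j|$, with at most
8 factors. For every complex $\zeta$,
\[
|e^{i\vartheta}-\zeta|\ge(1+|\zeta|)
\left|\sin\frac{\vartheta-\arg\zeta}{2}\right|
\ge|1-\zeta|\left|\sin\frac{\vartheta-\arg\zeta}{2}\right|\,.
\]
Since $|\sin(\vartheta/2)|^{-1/2}$ is integrable, H\"older's inequality gives
$\int_0^{2\pi}|f|^{-1/16}d\vartheta\le C_0|f(0)|^{-1/16}$ with an absolute
constant $C_0$. Applying this to one angle after another bounds the
conditional average of $|S-\mu|^{-1/16}$ by $C_2^{\,\ell}$, for an absolute
constant $C_2\ge1$.

The number $\ell$ is binomial with success probability at most $4/n$, so
$\E\,C_2^{\,\ell}\le e^{4C_2n_g/n}$. Markov's inequality yields
\begin{equation}
\Pr(|W|\le\sqrt N)\le\Pr(|S-\mu|\le2N^{-1/2})
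\le2N^{-1/32}e^{4C_2n_g/n}\,.
\end{equation}
This tends to zero for $n_g\le cn^2$ if $c$ is small enough. For CUE, the same
event has probability at least $1-1/N$. \done

With $O(n\log n)$ gates, these circuits are already designs of any fixed order
with inverse polynomial relative error \cite{Li26}. That property alone
therefore does not imply convergence of the interference distribution.

\section{Summary}
We have answered the efficiency question of \cite{Arnaud07} for the
interference distribution of UCE. For any fixed probability $0<p<1$ of
one--qubit gates, $\Theta(n\log n)$ gates are needed to reach a given value of
$F_I$. From then on, the interference is close in total variation to a
Gaussian of mean $N-\mu\simeq N-2$ and width $\sigma\simeq2/N$. The second
moment of $W$ needs at least order $n^2$ gates, because it is dominated by
rare layouts. In a typical layout the CNOT gates leave no Pauli path of low
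weight, and all moments of fixed order become exponentially accurate after
$O(n\log n)$ gates. With Haar random two--qubit gates, the distribution itself
needs $\Theta(n^2)$ gates.

Our constant $C(p)$ comes in part from a compactness argument, and we have not
located a sharp threshold between $n\ln n$ and $C(p)\,n\ln n$. Nor do the
proofs cover the two other convergence problems raised in \cite{Arnaud07},
those of the level spacing distribution and of the real ensemble built from
Hadamard and Toffoli gates.

\begin{thebibliography}{99}
\bibitem{Braun06} D. Braun and B. Georgeot, Phys. Rev. A {\bf 73}, 022314
(2006).
\bibitem{Zanardi17} P. Zanardi, G. Styliaris, and L. Campos Venuti, Phys. Rev.
A {\bf 95}, 052306 (2017); arXiv:1610.00217.
\bibitem{Arnaud07} L. Arnaud and D. Braun, {\em Distribution of interference
in random quantum algorithms}, Phys. Rev. A {\bf 75}, 062314 (2007);
arXiv:quant-ph/0612168.
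\bibitem{Arnaud08} L. Arnaud and D. Braun, {\em Efficiency of producing random
unitary matrices with quantum circuits}, arXiv:0807.0775.
\bibitem{Harrow09} A. W. Harrow and R. A. Low, Commun. Math. Phys. {\bf 291},
257 (2009).
\bibitem{Brown10} W. G. Brown and L. Viola, Phys. Rev. Lett. {\bf 104}, 250501
(2010).
\bibitem{Brandao16} F. G. S. L. Brand\~ao, A. W. Harrow, and M. Horodecki,
Commun. Math. Phys. {\bf 346}, 397 (2016).
\bibitem{Baer26} T. Baer and J. Haah, {\em Random unitary circuits with
constant spectral gap}, arXiv:2607.20919.
\bibitem{Li26} Zhi Li, {\em Unstructured random circuits form unitary designs
quickly}, arXiv:2612.28380.
\bibitem{Schuster25} T. Schuster, F. Ma, A. Lombardi, F. Brand\~ao, and H.-Y.
Huang, {\em Strong random unitaries and fast scrambling}, arXiv:2509.26310.
\bibitem{Parella26} T. Parella-Dilm\'e, J. Barber\`a-Rodr\'{\i}guez, S. F. E.
Oliviero, and A. A. Mele, {\em Strong unitary designs in optimal depth and
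space}, arXiv:2608.13491.
\bibitem{Du26} Z. Du, S. Cheng, and X. Ma, {\em Low-depth random unitaries
without ancillae}, arXiv:2609.06528.
\bibitem{LiHan26} Zimu Li, Z. Han, H. Li, Y. Li, and Z.-W. Liu, {\em
High-order unitary designs with optimal gate count and depth},
arXiv:2612.39543.
\bibitem{Hung26} S.-H. Hung, {\em Random quantum circuits beyond moment
matching}, arXiv:2610.02135.
\bibitem{Sen26} A. Sen and N. Hunter-Jones, {\em Local random quantum circuits
converge to the Porter-Thomas distribution in polynomial depth},
arXiv:2610.02125.
\bibitem{Meckes09} E. Meckes, Trans. Amer. Math. Soc. {\bf 361}, 5377 (2009).
\bibitem{Nourdin12} I. Nourdin and G. Peccati, {\em Normal Approximations with
Malliavin Calculus} (Cambridge University Press, 2012), Sec.~3.3.
\bibitem{McDiarmid89} C. McDiarmid, in {\em Surveys in Combinatorics}
(Cambridge University Press, 1989), p.~148.
\bibitem{Brown12} W. Brown and O. Fawzi, {\em Scrambling speed of random
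quantum circuits}, arXiv:1210.6644.
\bibitem{Aharonov22} D. Aharonov, X. Gao, Z. Landau, Y. Liu, and U. Vazirani,
{\em A polynomial-time classical algorithm for noisy random circuit sampling},
arXiv:2211.03999.
\bibitem{Christandl09} M. Christandl, R. K\"onig, and R. Renner, Phys. Rev.
Lett. {\bf 102}, 020504 (2009).
\bibitem{Duan16} R. Duan, S. Severini, and A. Winter, IEEE Trans. Inf. Theory
{\bf 62}, 5260 (2016).
\bibitem{Lancien17} C. Lancien and A. Winter, {\em Flexible constrained de
Finetti reductions and applications}, arXiv:1605.09013.
\bibitem{Suzuki24} R. Suzuki, H. Katsura, Y. Mitsuhashi, T. Soejima, J.
Eisert, and N. Yoshioka, {\em More global randomness from less random local
gates}, arXiv:2410.24127.
\bibitem{Kong24} L. Kong, Zimu Li, and Z.-W. Liu, {\em Convergence efficiency
of quantum gates and circuits}, arXiv:2411.04898.
\bibitem{Fefferman24} B. Fefferman, S. Ghosh, and W. Zhan, {\em
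Anti-concentration for the unitary Haar measure and applications to random
quantum circuits}, arXiv:2407.19561.
\bibitem{Pozniak98} M. Po\'zniak, K. \.Zyczkowski, and M. Ku\'s, J. Phys. A
{\bf 31}, 1059 (1998).
\end{thebibliography}

\end{document}
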